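\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\ree}{{}^2G_2}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fr}{\mathrm{Fr}}
\newcommand{\car}{\mathrm{Car}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spin}{\mathrm{Spin}_7}

\title{The $a$-Number of the Deligne-Lusztig Curve Associated to $\ree$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $a$-number of a curve in positive characteristic is the dimension of its space of exact holomorphic differentials. Closed formulas for it are known for the Hermitian and Suzuki curves. We find one for the remaining family of Deligne-Lusztig curves of positive genus, showing that the Ree curve over the field with $3q_0^2\geq 27$ elements has $a$-number $q_0(q_0+1)(124q_0^3+61q_0^2+39q_0+16)/60$.
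\end{abstract}

\section{Introduction}

The Deligne-Lusztig curves of positive genus fall into three families, named for Hermite, Suzuki and Ree. Their Jacobians are supersingular, and so are completely understood up to isogeny. Much less is known about them up to isomorphism. The first invariant to ask for is the $a$-number, which is the dimension of the kernel of the Cartier operator on holomorphic differentials, or equivalently the corank of the Hasse-Witt matrix.

For the Hermitian curves the $a$-number was found by Gross (\cite{Gross}), and the whole Ekedahl-Oort type by Pries and Weir (\cite{PW}). For the Suzuki curves a closed formula was obtained in \cite{FGMPW}, and the de Rham cohomology was studied further in \cite{MPW}. For the Ree curves no formula has been available. Dummigan and Farwa (\cite{DF}) studied the exact differentials on a quotient of the curve, and Skabelund (\cite{Ska}) determined by computer the Ekedahl-Oort type of the Ree curve over $\F_{27}$. One difficulty is that the usual method starts from an explicit basis of holomorphic differentials, and on the Ree curve such bases are very complicated.

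In this paper we compute the $a$-number of all of these curves. Let $m\geq 1$, $q_0=3^m$ and $q=3q_0^2$. The Ree curve $C$ is the smooth projective model of
$$
y^q-y=x^{q_0}(x^q-x),\qquad z^q-z=x^{2q_0}(x^q-x),
$$
and has genus $g=\frac32q_0(q-1)(q+q_0+1)$.

\begin{thm}\label{mainThm}
For every $m\geq1$, the $a$-number of the Ree curve is
$$
a(C)=\frac{q_0(q_0+1)(124q_0^3+61q_0^2+39q_0+16)}{60}.
$$
\end{thm}

Thus $a=806$ when $q=27$ and $g=3627$, and $a=143556$ when $q=243$ and $g=826551$. As $m$ grows, $a/g$ tends to $62/405$. The proof does not rely on any machine computation. It does not determine the full Ekedahl-Oort type.

We never write down a basis of differentials. Following Kane (\cite{Kane}), we regard $C$ as a curve in a five dimensional homogeneous space $Y$ of $G_2$. We show that the sheaf of locally exact differentials is the restriction of a homogeneous bundle on $Y$, and we resolve it by five such bundles. We then push these forward to a five dimensional quadric, using the special isogeny of $G_2$ and a power of Frobenius. By work of Langer (\cite{Langer}) and Achinger (\cite{Ach}) the direct images that arise break up into line bundles and spinor bundles, and it turns out that the same five summands suffice for every $m$. This reduces the problem to finitely many cohomology groups that do not depend on $m$.

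In Section 2, we collect the facts that we need about the Cartier operator, $G_2$ and the quadric. In Section 3, we construct the resolution. In Section 4, we compute the cohomology of its terms, and in Section 5, we add up the dimensions.

\section{Preliminaries}

In Section 2.1, we recall the sheaf whose sections we want to count. In Section 2.2, we describe the homogeneous spaces of $G_2$ and the maps between them. In Section 2.3, we review the spinor bundle, and in Section 2.4, we introduce a bundle and a piece of notation that are used throughout.

We work over $k=\overline{\F_3}$. All of our varieties, maps and bundles are defined over $\F_3$, and $\fr$ denotes the $\F_3$-Frobenius endomorphism of any of these varieties. It commutes with our maps, and $\fr^*N=N^3$ for our line bundles $N$.

\subsection{Basic Theory of the Cartier Operator}

Let $K$ be the canonical bundle of $C$. The Cartier operator is a surjection $\car:\fr_*K\rightarrow K$. If $u$ is a local parameter, it kills $du$ and $u\,du$ and sends $u^2du$ to $du$. Its kernel $\B$ is the rank 2 bundle of locally exact differentials, and
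$$
a(C)=h^0(C,\B).
$$
The pairing $(df,dh)\mapsto\car(f\,dh)$ on $\B$ is alternating and perfect (\cite{Ray}), so $\det\B=K$. By duality for the finite map $\fr$, for line bundles $H$ and $N$ every map $\fr_*H\rightarrow K\otimes N$ is obtained from a unique map $H\rightarrow K\otimes\fr^*N$ by applying $\fr_*$ and composing with $\car\otimes N$.

\subsection{Representation Theory}

Let $G$ be the split group of type $G_2$. We write weights as pairs $(a,b)$ in terms of the fundamental weights, so that the simple roots are $(2,-1)$ and $(-3,2)$. The representation $V$ of highest weight $(1,0)$ is irreducible of dimension 7 and has an invariant quadratic form. The two minimal homogeneous spaces of $G$ are the quadric $Q\subset\PP(V)$ and a variety $Y$ of isotropic planes in $V$. Both have dimension 5, and $K_Q=\OO_Q(-5)$, $K_Y=\OO_Y(-3)$. Let $U\subset V\otimes\OO_Y$ be the tautological bundle. It has $\det U=\OO_Y(-1)$, and there is an exact sequence
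\begin{equation}\label{tautSeq}
0\rightarrow U^\perp\rightarrow V\otimes\OO_Y\rightarrow U^*\rightarrow0.
\end{equation}
The flag variety is $X=\PP(U)\subset Q\times Y$, and both projections $\pi_Q,\pi_Y$ are $\PP^1$-bundles. Let $L(a,b)$ be the restriction of $\OO_Q(a)\boxtimes\OO_Y(b)$ to $X$, so that $K_X=L(-2,-2)$.

The pullback to $X$ of a homogeneous bundle has a filtration with quotients $L(\lambda)$, and we call these $\lambda$ its \emph{weights}. A $G$-equivariant map of homogeneous bundles has constant rank, and it vanishes if they have no weight in common. A rank 2 homogeneous bundle on $Q$ or $Y$ whose weights are distinct and are exchanged by the reflection of the Levi subgroup is irreducible, and so is determined by its weights. This applies to $U^*=\pi_{Y*}L(1,0)$, with weights $(1,0),(-1,1)$, and to
$$
E:=\pi_{Q*}L(0,1),
$$
with weights $(0,1),(3,-1)$. Note that $\det E=\OO_Q(3)$.

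We use the following standard facts (see \cite{Jan}, II.3.19, II.4.5, II.5 and II.14.20).

\begin{thm}\label{flagThm}
\begin{enumerate}
\item $L(a,b)$ has no higher cohomology if $a,b\geq0$, and has no cohomology at all if $a=-1$ or $b=-1$.
\item For dominant $\lambda,\mu$, the map $H^0(L(\lambda))\otimes H^0(L(\mu))\rightarrow H^0(L(\lambda+\mu))$ is surjective.
\item $\fr_*L(2,2)$ is a trivial bundle.
\item The character of the Euler characteristic of $L(\lambda)$ is given by Weyl's formula, as it is for any semisimple group. In particular $\chi(L(a,b))=D(a+1,b+1)$, where
$$
D(a,b)=\tfrac1{120}\,ab(a+b)(a+2b)(a+3b)(2a+3b).
$$
\end{enumerate}
\end{thm}

In characteristic 3 the group $G$ has a special isogeny $\theta$, with $\theta^2=\fr$ and $\theta^*(a,b)=(3b,a)$ (see \cite{St}, \S\S10--11). It induces finite flat maps
$$
\tau:Y\rightarrow Q,\qquad \eta:Q\rightarrow Y,
$$
both of whose composites are $\fr$, and it acts on $X$ by $(x,U)\mapsto(\tau U,\eta x)$. Comparing weights, we have
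$$
\tau^*\OO(1)=\OO(1),\qquad \eta^*\OO(1)=\OO(3),\qquad \eta^*U^*=E.
$$
We set
$$
r=q_0/3,\qquad \psi=\fr^{m-1}\circ\tau,\qquad F=\fr\circ\psi,
$$
so that $\psi$ and $F$ map $Y$ to $Q$, and $\psi^*\OO(1)=\OO(r)$.

\subsection{The Spinor Bundle}

The quadric $Q$ is also homogeneous under $\Spin\supset G$. Let $\Delta$ be the 8 dimensional spin representation, which is irreducible and has an invariant symmetric form. The spinor bundle $S$ has rank 4, satisfies $S^*=S(1)$, and fits in an exact sequence
\begin{equation}\label{spinSeq}
0\rightarrow S\rightarrow\Delta\otimes\OO_Q\rightarrow S(1)\rightarrow0,
\end{equation}
with $H^0(S(1))=\Delta$. Its weights for $\Spin$ are $(-\frac12,\pm\frac12,\pm\frac12)$ in the usual coordinates. Its weights for $G$ are $(0,0),(1,-1),(-2,1),(-1,0)$.

A bundle $\cF$ on $Q$ or $Y$ is \emph{ACM} if $H^i(\cF(t))=0$ for all $t$ and all $0<i<5$. The following facts can be found in \cite{Langer} and \cite{Ach}. The first goes back to \cite{BEH}, and the last is the case $p=3$, $n=5$, $s=1$ of \cite[Theorem 2]{Ach}.

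\begin{thm}\label{quadThm}
\begin{enumerate}
\item The ACM bundles on $Q$ are the direct sums of bundles $\OO(t)$ and $S(t)$.
\item $S(t)$ has no cohomology for $-4\leq t\leq0$. For $-3\leq t\leq1$, the only cohomology of $S\otimes S(t)$ is $H^{1-t}$, which has dimension 1.
\item $\fr_*\OO(a)$ has $\OO(t)$ as a summand only if $0\leq a-3t\leq10$, and $S(t)$ only if $3\leq a-3t\leq4$. Similarly $\fr_*S(a)$ has $\OO(t)$ as a summand only if $1\leq a-3t\leq10$, and $S(t)$ only if $3\leq a-3t\leq5$.
\end{enumerate}
\end{thm}

As a representation of $G$, $\Delta$ is self-dual with composition factors $k$ and $V$, so $\Delta=ks\oplus V$ for a non-isotropic invariant vector $s$. This gives a section of $S(1)$, and pairing with $s$ gives a map $S\rightarrow\OO$. Both maps are non-zero and $G$-equivariant, so they have rank 1 everywhere. We obtain a complex
\begin{equation}\label{monad}
\OO(1)\hookrightarrow S(2)\twoheadrightarrow\OO(2),
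\end{equation}
in which the composite vanishes because $\OO(1)$ has no invariant section. By its weights, the cohomology in the middle is $E$. This is Ottaviani's monad for the Cayley bundle (\cite{Ott}).

\subsection{Notes}

We write
$$
\Sigma=\fr^*S,\qquad W=E\otimes\Sigma.
$$
Notice that $W^*\cong W$, and that $W=\eta^*(U^*\otimes\tau^*S)$ is pulled back from $Y$.

For a bundle $\cF$ on $Q$ or $Y$ we let $n(\cF)=(1-z)^6\sum_t h^0(\cF(t))z^t$. On $Q$ we have
\begin{equation}\label{numerators}
n(\OO(-j))=z^j+z^{j+1},\qquad n(S(-j))=8z^{j+1}.
\end{equation}

\section{The Sheaf of Exact Differentials}

\subsection{The Deligne-Lusztig Curve}

The Ree group is the group of fixed points of $\sigma=\theta^{2m+1}$. Its completed Deligne-Lusztig curve (\cite{DL}) consists of the flags $(x,U)$ whose image under $\sigma$ has the same point $x$, and it is isomorphic to $C$ (\cite{HP,ED}). The point of $\sigma(x,U)$ is $F(U)$. Hence, as in \cite{Kane},
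$$
C=\{U\in Y: F(U)\in\PP(U)\}.
$$
In other words, $C$ is the intersection of $X$ with the graph of $F$ inside $Q\times Y$. Since $m\geq1$ we have $dF=0$, and since $\pi_Q$ is smooth this intersection is transverse. Moreover, at each of its points $C\subset X$ is tangent to the fiber of $\pi_Q$.

\subsection{A Homogeneous Extension of $\B$}

The next lemma is an instance of the relation between curves with inseparable Gauss maps and dormant opers (see \cite{Wak}), combined with the uniqueness of dormant opers of rank $p-1$ (\cite{Hoshi}). In our case a direct proof is short.

\begin{lem}\label{BLem}
$\B$ is isomorphic to the restriction to $C$ of $\psi^*(E(3))\otimes\OO_Y(-1)$.
\end{lem}
\begin{proof}
Let $H=\OO_Y(1)|_C$. The surjection $\pi_Q^*E\rightarrow L(0,1)$ restricts on $C$ to a surjection $\fr^*\psi^*E=F^*E\rightarrow H$. By adjunction we get a map $\psi^*E\rightarrow\fr_*H$ on $C$.

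Near a given point of $C$, choose a basis $e_0,e_1$ of $E$ so that $e_0$ generates $L(0,1)$. Then $u=e_1/e_0$ is a coordinate along the fibers of $\pi_Q$. As $C$ is tangent to these fibers, $du$ does not vanish on $C$, and so $e_0,ue_0,u^2e_0$ is a local basis of $\fr_*H$. Our map sends $\psi^*e_0$ and $\psi^*e_1$ to the first two of these. Thus $\psi^*E$ is a subbundle, and we may write the quotient as $K\otimes N$ for a line bundle $N$.

Locally the quotient map is $fe_0\mapsto\car(f\,du)$, so the corresponding map $H\rightarrow K\otimes N^3$ is an isomorphism. It follows that $\psi^*E|_C\cong\B\otimes N$. Taking determinants gives $H^{q_0}\cong K\otimes N^2$. Dividing the two relations, we find $N\cong H^{1-q_0}$. Therefore $\B\cong\psi^*E\otimes H^{q_0-1}$, and it remains only to note that $\psi^*\OO(3)=\OO(q_0)$.
\end{proof}

\subsection{The Resolution}

We first resolve a single line on $Q$, by forming a Cohen-Macaulay approximation in the sense of \cite{AB}.

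\begin{lem}\label{lineLem}
For a line $\ell\subset Q$ there is an exact sequence
$$
0\rightarrow\OO(-3)\rightarrow\OO(-2)^5\rightarrow S(-1)^2\rightarrow\OO(-1)^5\rightarrow\OO\rightarrow\OO_\ell\rightarrow0,
$$
where $\OO(-1)^5\rightarrow\OO$ is given by the linear forms vanishing on $\ell$.
\end{lem}
\begin{proof}
Let $R$ and $A$ be the homogeneous coordinate rings of $Q$ and $\ell$. Let $Z$ be the kernel of $R(-1)^5\rightarrow R$, and let $P$ be the cokernel of the transposed map $R(-3)\rightarrow R(-2)^5$. Both rings are Gorenstein, with canonical modules $R(-5)$ and $A(-2)$. Therefore the only non-zero $\Ext^i(Z,R(-3))$ with $i>0$ is $\Ext^2=A$. The only non-zero $\Ext^i(P,R(-3))$ with $i>0$ is $\Ext^1=A$, which is generated by the sequence defining $P$.

The map $\Ext^2(Z,R(-3))\rightarrow\Ext^2(Z,R(-2)^5)$ is zero, because our linear forms kill $A$. So the generator of $\Ext^2(Z,R(-3))$ comes from a graded extension $0\rightarrow P\rightarrow M\rightarrow Z\rightarrow0$. For this extension the connecting map $\Ext^1(P,R)\rightarrow\Ext^2(Z,R)$ takes a generator to a generator, and is thus an isomorphism. Hence $\Ext^i(M,R)=0$ for $i>0$. This says that $M$ is maximal Cohen-Macaulay, so it is the module of sections of an ACM bundle $\cF$, and
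$$
n(\cF)=(1-z)^4-(1+z)(1-5z)+(1+z)(5z^2-z^3)=16z^2.
$$
By Theorem \ref{quadThm} and Equation \ref{numerators}, this forces $\cF\cong S(-1)^2$.
\end{proof}

Next we let the line vary.

\begin{lem}\label{flagLem}
On $Q\times Y$ there is an exact sequence
\begin{multline*}
0\rightarrow\OO(-3)\boxtimes\OO(-1)\rightarrow\OO(-2)\boxtimes(U^\perp)^*(-1)\rightarrow S(-1)\boxtimes U\\
\rightarrow\OO(-1)\boxtimes U^\perp\rightarrow\OO\rightarrow\OO_X\rightarrow0.
\end{multline*}
\end{lem}
\begin{proof}
Let $p$ be the projection to $Y$, and let $\cK$ be the kernel of the natural map $\OO(-1)\boxtimes U^\perp\rightarrow\OO$. The cokernel of this map is $\OO_X$, which is flat over $Y$. So $\cK$ is flat over $Y$, and its fibers are resolved by the first three terms of Lemma \ref{lineLem}.

By Theorem \ref{quadThm}, $\Ext^*(S(-1),-)$ vanishes on $\OO(-2)$ and $\OO(-3)$, and is $k$ in degree 0 on $S(-1)$. By cohomology and base change, $M_2=p_*\mathcal{H}om(S(-1),\cK)$ is a bundle of rank 2, and the evaluation map $S(-1)\boxtimes M_2\rightarrow\cK$ is on each fiber the surjection of Lemma \ref{lineLem}. Repeating this with $\OO(-2)$ and then $\OO(-3)$, we obtain a $G$-equivariant resolution of $\OO_X$ with terms
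$$
\OO(-3)\boxtimes M_4,\quad\OO(-2)\boxtimes M_3,\quad S(-1)\boxtimes M_2,\quad\OO(-1)\boxtimes U^\perp,\quad\OO.
$$

The determinant of the normal bundle of $X$ is $L(3,1)$. So dualizing and twisting by $\OO(-3)\boxtimes\OO(-1)$ gives a second resolution of $\OO_X$. Its two leftmost terms are the ones in the statement, and the others have the form $S(-1)\boxtimes N_2$, $\OO(-1)\boxtimes N_1$ and $\OO\boxtimes N_0$. We identify these by applying $Rp_*$. Doing so directly gives $N_0=\OO_Y$. Doing so after twisting by $\OO_Q(1)$ shows that $N_1$ is the kernel of $V\otimes\OO_Y\rightarrow U^*$, which is $U^\perp$. Doing so after tensoring with $S$ kills every term but the middle one, and gives $N_2\cong R\pi_{Y*}\pi_Q^*S$.

Now the direct images of $L(0,0)$, $L(1,-1)$, $L(-2,1)$ and $L(-1,0)$ under $R\pi_{Y*}$ are $\OO_Y$, $U$, $\OO_Y[-1]$ and $0$. So $N_2$ has the same weights as $U$, and hence $N_2\cong U$.
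\end{proof}

Since the graph of $F$ is transverse to $X$, this sequence remains exact when it is restricted to the graph. We tensor the restriction with the bundle of Lemma \ref{BLem}, and use $F^*\OO(1)=\psi^*\OO(3)$ and $F^*S=\psi^*\Sigma$. The result is a resolution on $Y$,
\begin{equation}\label{resolution}
0\rightarrow T_4\rightarrow T_3\rightarrow T_2\rightarrow T_1\rightarrow T_0\rightarrow\B\rightarrow0,
\end{equation}
in which
\begin{align*}
T_0&=\psi^*(E(3))\otimes\OO(-1), & T_4&=T_0^*\otimes K_Y,\\
T_1&=\psi^*E\otimes U^\perp(-1), & T_3&=T_1^*\otimes K_Y,\\
T_2&=\psi^*W\otimes U(-1).
\end{align*}

\section{Cohomology on the Quadric}

By the projection formula, the cohomology of $T_0$, $T_1$ and $T_2$ can be computed on $Q$ once we know the direct images under $\psi$ of $\OO(-1)$, $U^\perp(-1)$ and $U(-1)$.

\subsection{Direct Images}

Call a bundle on $Q$ \emph{central} if it is a direct sum of copies of
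$$
\OO(-1),\quad\OO(-2),\quad\OO(-3),\quad\OO(-4),\quad S(-2).
$$

\begin{lem}\label{centralLem}
The bundles $\psi_*\OO(-1)$, $\psi_*U(-1)$ and $\psi_*U^\perp(-1)$ are central. The degree of $\psi$ is $9r^5$.
\end{lem}
\begin{proof}
By part 3 of Theorem \ref{quadThm}, $\fr_*$ takes central bundles to central bundles. As $\fr$ has degree $3^5$, it suffices to treat the case $\psi=\tau$.

We first check that the three bundles are ACM on $Y$. The bundles $\OO(t)$ and $U^*(t)$ have the cohomology of $L(0,t)$ and $L(1,t)$, so they have no higher cohomology for $t\geq-1$. Serre duality exchanges $\OO(t)$ with $\OO(-3-t)$ and $U^*(t)$ with $U^*(-4-t)$. This leaves only $U^*(-2)$, which has no cohomology because $R\pi_{Q*}L(1,-2)=\OO_Q(-2)[-1]$. By part 2 of Theorem \ref{flagThm}, every twist of Sequence \ref{tautSeq} is exact on global sections, so $U^\perp$ is ACM as well. Weyl's formula now gives
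\begin{align*}
n(\OO_Y(-1))&=z+8z^2+8z^3+z^4,\\
n(U(-1))&=7z^2+22z^3+7z^4,\\
n(U^\perp(-1))&=34z^2+49z^3+7z^4.
\end{align*}

Since $\tau$ is finite and $\tau^*\OO(1)=\OO(1)$, the direct images are ACM with the same polynomials $n$. There is only one way to write each of the first two polynomials as a sum of those in Equation \ref{numerators}, and so
\begin{align*}
\tau_*\OO(-1)&=\OO(-1)\oplus\OO(-2)^7\oplus\OO(-3),\\
\tau_*U(-1)&=\OO(-2)^7\oplus\OO(-3)^7\oplus S(-2).
\end{align*}
In particular $\tau$ has degree 9.

The third polynomial allows only the summands $\OO(-2)$, $\OO(-3)$, $S(-1)$ and $S(-2)$. The multiplicity of $S(-1)$ is $h^2(S\otimes\tau_*U^\perp(-1))$. As $S\otimes\tau_*\OO(-1)$ has no cohomology, Sequence \ref{tautSeq} shows that this equals $h^1(S\otimes\tau_*U^*(-1))$. But $\tau_*U^*(-1)=\OO(-1)^7\oplus\OO(-2)^7\oplus S(-1)$, so this number is 0.
\end{proof}

\subsection{The Outer Terms}

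\begin{lem}\label{outerLem}
If $N$ is central, then $H^i(E(3)\otimes N)=0$ for $i\geq1$, and $H^i(E\otimes N)=0$ for $i\geq2$.
\end{lem}
\begin{proof}
For $1\leq j\leq4$, the bundle $E(3-j)$ has the cohomology of $L(3-j,1)$, which vanishes in positive degrees. By Complex \ref{monad}, $E(3)\otimes S(-2)=E\otimes S(1)$ has a filtration with quotients $E$, $E(1)$ and $E\otimes E(-1)=\OO(2)\oplus(\Sym^2E)(-1)$. These summands and quotients have the cohomology of $L(0,1)$, $L(1,1)$, $L(2,0)$ and $L(-1,2)$. This proves the first statement.

For the second, tensor Complex \ref{monad} with $N$. If $N=\OO(-j)$, none of the three terms has higher cohomology, so $E\otimes N$ has none in degrees above 1. If $N=S(-2)$, the outer terms $S(-1)$ and $S$ have no cohomology, and the middle term $S\otimes S$ has only an $H^1$.
\end{proof}

\subsection{The Middle Term}

For $T_2$ a vanishing statement is not enough, and we need exact dimensions.

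\begin{lem}\label{middleLem}
If $N$ is central, then $W\otimes N$ has cohomology only in degrees 2 and 3. The dimensions are as follows.
$$
\begin{array}{c|ccccc}
N&\OO(-1)&\OO(-2)&\OO(-3)&\OO(-4)&S(-2)\\ \hline
h^2&27&14&1&0&15\\
h^3&0&1&14&27&15
\end{array}
$$
\end{lem}

We prove this in four steps. The first two use the action of $\Spin$. The exterior powers $\Lambda^iV$ with $i\leq3$ are irreducible and self-dual for this group (\cite{Jan}, II.8.21). Hence the self-dual representation $\Delta\otimes\Delta$ is semisimple and multiplicity free, with
$$
\Sym^2\Delta=k\oplus\Lambda^3V,\qquad\Lambda^2\Delta=V\oplus\Lambda^2V.
$$
In particular a subrepresentation of $\Delta\otimes\Delta$ is determined by its character.

\begin{claim}\label{sigmaClaim}
$\Sigma(-1)$ has no cohomology. The bundles $\Sigma$, $\Sigma(1)$, $\Sigma\otimes S$, $\Sigma\otimes S(1)$ and $\Sigma\otimes S(2)$ have cohomology only in degree 2, and
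$$
H^2(\Sigma)\cong H^2(\Sigma(1))\cong\Delta,\qquad H^2(\Sigma\otimes S)\cong\Lambda^2V.
$$
\end{claim}
\begin{proof}
We have $H^i(\Sigma\otimes N)=H^i(S\otimes\fr_*N)$. Let $N$ be one of $\OO(-1)$, $\OO$, $\OO(1)$, $S$, $S(1)$, $S(2)$. By part 3 of Theorem \ref{quadThm}, the line bundles in $\fr_*N$ are $\OO(t)$ with $-3\leq t\leq0$, and these contribute nothing. The only spinor summand that can occur is $S(-1)$, and it does not occur for $N=\OO(-1)$. This gives the vanishing statements.

The characters can therefore be read off from Weyl's formula for $\Spin$, where $\rho=(\frac52,\frac32,\frac12)$. The weights of $\Sigma$, shifted by $\rho$, are $(1,u,v)$ with $u\in\{3,0\}$ and $v\in\{2,-1\}$. Only $(1,3,2)$ is regular, and it gives $\Delta$. For $\Sigma(1)$ the first coordinate is 2 and only $(2,3,-1)$ is regular, which again gives $\Delta$. For $\Sigma\otimes S$ we get $(\frac12,u,v)$ with $u\in\{\frac72,\frac52,\pm\frac12\}$ and $v\in\{\frac52,-\frac12,\pm\frac32\}$. The terms with $v=\pm\frac32$ cancel in pairs. The only other regular term is $(\frac12,\frac72,\frac52)$, and it gives $\Lambda^2V$.
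\end{proof}

\begin{claim}\label{lineClaim}
Lemma \ref{middleLem} holds when $N$ is a line bundle.
\end{claim}
\begin{proof}
Tensoring Sequence \ref{spinSeq} with $\Sigma$ and with $\Sigma(1)$ gives exact sequences
\begin{gather*}
0\rightarrow H^2(\Sigma\otimes S)\rightarrow\Delta\otimes\Delta\rightarrow H^2(\Sigma\otimes S(1))\rightarrow0,\\
0\rightarrow H^2(\Sigma\otimes S(1))\rightarrow\Delta\otimes\Delta\rightarrow H^2(\Sigma\otimes S(2))\rightarrow0.
\end{gather*}
In the first, the subrepresentation is $\Lambda^2V\subset\Lambda^2\Delta$. So in the second it has dimension 43 and contains $\Sym^2\Delta$.

By Complex \ref{monad}, the cohomology of $W(-1)$ is that of
$$
H^2(\Sigma)\rightarrow H^2(\Sigma\otimes S(1))\rightarrow H^2(\Sigma(1)),
$$
placed in degrees 1, 2 and 3. The first map sends $t$ to $s\otimes t$ modulo $\Lambda^2V$. It is injective, because $s\otimes t$ is not antisymmetric for $t\neq0$. The second map is contraction with $s$, which is already surjective on $\Sym^2\Delta$. Hence $W(-1)$ has only an $H^2$, of dimension $43-8-8=27$.

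Similarly, the cohomology of $W(-2)$ is that of $H^2(\Sigma\otimes S)\rightarrow H^2(\Sigma)$, placed in degrees 2 and 3. This map is contraction with $s$ on $\Lambda^2V\subset\Lambda^2\Delta$. It is non-zero, since the spinors whose contraction with $\Lambda^2V$ vanishes form a proper $\Spin$-subrepresentation of $\Delta$. By antisymmetry its image lies in $s^\perp=V$, and as it is $G$-stable the image is all of $V$. Thus $h^2=21-7=14$ and $h^3=1$.

Since $W^*\cong W$, the cases of $W(-3)$ and $W(-4)$ follow by Serre duality.
\end{proof}

To treat $N=S(-2)$ we use the filtration of $S(-2)$ given by Complex \ref{monad}. Its quotients are $\OO(-3)$, $E(-4)$ and $\OO(-2)$, in that order.

\begin{claim}\label{steinbergClaim}
$W\otimes E(-4)$ has no cohomology.
\end{claim}
\begin{proof}
This bundle is $\Sigma(-1)\oplus\Sigma\otimes(\Sym^2E)(-4)$. The first summand is covered by Claim \ref{sigmaClaim}. The second has the cohomology of
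$$
\pi_Q^*\Sigma\otimes L(-4,2)=\fr^*(\pi_Q^*S(-2))\otimes L(2,2)
$$
on $X$. By part 3 of Theorem \ref{flagThm}, this is a sum of copies of $H^*(S(-2))=0$.
\end{proof}

It remains to show that the connecting maps of the filtration vanish. We do this by splitting it with a differential operator.

\begin{claim}\label{splitClaim}
Let $\kappa:S(1)\rightarrow\OO(1)$ be the surjection from Complex \ref{monad}. Then $\eta_*\kappa$ is a split surjection of $\OO_Y$-modules.
\end{claim}
\begin{proof}
On global sections, $\kappa$ gives a non-zero $G$-map $ks\oplus V\rightarrow H^0(\OO(1))$. It therefore identifies $V$ with $H^0(\OO(1))$, and so we obtain an equivariant lift $H^0(\OO(1))\otimes\OO\rightarrow S(1)$ of the evaluation map.

Let $J$ be the bundle of first jets of $\OO(1)$. It is the quotient of $H^0(\OO(1))\otimes\OO$ by a copy of $\OO(-1)$. The weights of $S(1)$ are $(1,0),(2,-1),(-1,1),(0,0)$, and $(-1,0)$ is not among them. So our lift factors through a map $\phi:J\rightarrow S(1)$, with $\kappa\phi$ the natural projection. Composing $\phi$ with the jet map gives a $k$-linear map of sheaves $\partial:\OO(1)\rightarrow S(1)$ satisfying
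$$
\kappa\partial=1,\qquad\partial(fe)=f\,\partial(e)+\phi(df\otimes e).
$$

If $f$ is pulled back from $Y$, then the last term lies in the image of the equivariant map
$$
(\eta^*\Omega_Y)(1)\rightarrow\Omega_Q(1)\xrightarrow{\ \phi\ }\ker\kappa.
$$
Since $\theta^*(a,b)=(3b,a)$, every weight of the source has first coordinate congruent to 1 modulo 3. The weights of $\ker\kappa$ have first coordinates $2$, $-1$ and $0$. So this map vanishes, and $\eta_*\partial$ is $\OO_Y$-linear.
\end{proof}

The bundle $W(-3)$ is pulled back from $Y$. Therefore Claim \ref{splitClaim} and the projection formula show that $H^i(W\otimes S(-2))\rightarrow H^i(W(-2))$ is surjective for all $i$. Together with Claim \ref{steinbergClaim}, this gives
$$
h^i(W\otimes S(-2))=h^i(W(-2))+h^i(W(-3)).
$$
With Claim \ref{lineClaim}, this completes the proof of Lemma \ref{middleLem}.

\section{The Kernel of the Cartier Operator}

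\subsection{Reduction to Three Terms}

By Lemmas \ref{centralLem}, \ref{outerLem} and \ref{middleLem}, the cohomology of $T_0$ lies in degree 0, that of $T_1$ in degrees 0 and 1, and that of $T_2$ in degrees 2 and 3. By Serre duality, the cohomology of $T_3$ lies in degrees 4 and 5, and that of $T_4$ in degree 5.

Consider the spectral sequence of Resolution \ref{resolution}. It converges to $H^*(\B)$, the group $H^j(T_i)$ has total degree $j-i$, and each differential raises the total degree by 1 while lowering $i$. The terms of total degree 0 are $H^0(T_0)$, $H^1(T_1)$ and $H^2(T_2)$. Every term of positive total degree has $i\geq2$. Hence no differential leaves total degree 0. The only term of negative total degree is $H^0(T_1)$, and it must inject into $H^0(T_0)$. We conclude that
\begin{equation}\label{threeTerms}
a(C)=\chi(T_0)-\chi(T_1)+h^2(T_2).
\end{equation}

\subsection{Dimension Counts}

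Write $t=q_0=3r$. The weights of $\psi^*E$ are $(t,0)$ and $(-t,t)$. So those of $T_0$ are $(t,t-1)$ and $(-t,2t-1)$, and
$$
\chi(T_0)=D(t+1,t)+D(1-t,2t)=\frac{t(t+1)(2t+1)(3t+1)(29t+6)}{120}.
$$
For $T_1$ we use Sequence \ref{tautSeq}. Omitting the terms of the form $D(a,0)=0$, we get
$$
\chi(T_1)=7D(1-t,t)-D(2-t,t)-D(t,1)-D(-t,t+1).
$$
The last two terms cancel, leaving
$$
-\chi(T_1)=\frac{t(t+1)(t+2)(2t^2-3t+5)}{24}.
$$

For $T_2$, we use Lemma \ref{centralLem} to write
$$
\psi_*U(-1)=\bigoplus_{j=1}^4\OO(-j)^{a_j}\oplus S(-2)^b.
$$
Since $U(-1)^*\otimes K_Y\cong U(-1)$, duality for $\psi$ gives $a_1=a_4$ and $a_2=a_3$. Comparing ranks then gives $a_1+a_2+2b=9r^5$. Next let
$$
P(j)=\chi(U(j-1))=D(2,j-1)=\frac{j(j^2-1)(9j^2-1)}{30}.
$$
Taking Euler characteristics after twisting by $\OO_Q(1)$ and by $\OO_Q(2)$, we find that $a_1=P(r)$ and $7a_1+a_2=P(2r)$. By Lemma \ref{middleLem},
\begin{align*}
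h^2(T_2)&=27a_1+15(a_2+b)\\
&=\frac{15P(2r)-66P(r)+135r^5}{2}\\
&=\frac{8t^5-5t^3-3t}{15}.
\end{align*}

Finally we substitute these three values into Equation \ref{threeTerms}:
\begin{align*}
\frac{120\,a(C)}{t}
&=(174t^4+355t^3+240t^2+65t+6)\\
&\qquad+(10t^4+15t^3+45t+50)+(64t^4-40t^2-24)\\
&=248t^4+370t^3+200t^2+110t+32\\
&=2(t+1)(124t^3+61t^2+39t+16).
\end{align*}
For instance, when $q=27$ the three contributions are $651$, $35$ and $120$. This completes the proof of Theorem \ref{mainThm}.

\end{document}
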